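\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amssymb,amsmath,latexsym,theorem,enumerate}
\usepackage[all]{xy}
{\theorembodyfont{\rmfamily}\newtheorem{example}{Example}[section]}
\newtheorem{prop}[example]{Proposition}
\newtheorem{thm}[example]{Theorem}
\newtheorem{cor}[example]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\Box$\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\Wh{\mathrm{Wh}}
\def\wt{\widetilde}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}
\title{Slitherings and Ehresmann connections\\ for foliations in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thurston showed that a closed manifold carrying a uniform foliation with an Ehresmann connection slithers around the circle, and that a manifold which slithers around the circle has a uniform foliation. We prove that both converses, which hold in dimension three, fail in high dimensions: the second as Thurston expected, and the first because of an obstruction in a Bass Nil group. The first converse does hold stably, since every cooriented slithering acquires a connection after multiplication by $S^k\times S^1$.\footnote{Mathematics Subject Classification: 57R30, 57Q10, 55R10, 19B28}
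\end{abstract}

\section*{Introduction}

This paper decides whether, in high dimensions, one can reverse the two solid arrows in the following diagram of properties of a closed manifold $M$:
\begin{equation}\label{diagram}
\xymatrix@C=5pc{(C)\ar@{=>}[r] & (S)\ar@{=>}[r]\ar@/^1.5pc/@{-->}[l]^{\times\,S^k\times S^1} & (U)}
\end{equation}
Here:\\
$(C)$ says that $M$ has a uniform foliation which admits an Ehresmann connection;\\
$(S)$ says that $M$ slithers around the circle; and\\
$(U)$ says that $M$ has a uniform foliation.

The solid arrows are due to Thurston \cite[Theorem 2.7 and Proposition 2.5]{Th}, who reverses them in dimension three. After the proof of his Theorem 2.7 he suggests that in high dimensions there should be a manifold with a uniform foliation `but no slithering at all'. We know of no later treatment of this question, nor of the converse to the first arrow in these dimensions. The answers are as follows:\\
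(i) in every dimension $n\geq 5$ there is a manifold with $(U)$ and not $(S)$ (Theorem \ref{uniform});\\
(ii) in every dimension $n\geq 7$ there is a manifold with $(S)$ on which no foliation of codimension one admits an Ehresmann connection (Theorem \ref{nil}); and\\
(iii) the foliation of any cooriented slithering around the circle admits a connection after multiplication by $S^k\times S^1$ (Theorem \ref{stable}). This is the dotted arrow.

The manifold in (ii) is easy to describe. It is the quotient of $L\times S^1$, where $L$ is a manifold with two ends, by a skew product
$$(x,y)\longmapsto (g_{\lambda(y)}(x),\eta(y)).$$
The diffeomorphism $\eta$ of the circle has one source and one sink, and $g_\lambda$ is an isotopy between two covering translations of $L$. For $L=\R$ and a constant isotopy this is the slithering of the torus in \cite[Example 1.2]{Th}. In our case the two translations have quotients which are not homeomorphic.

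For (i) we use the leafwise connected sum proposed by Thurston. The new point is to perform it along a central commutator, which rules out all slitherings of the manifold at once. For (iii) we turn homotopies into isotopies by means of an extra factor, much as in the fibre smoothing of Casson and Gottlieb \cite{CG}, and join two such isotopies by a stretch of the kind used in engulfing by Stallings \cite{St}. The proof of (ii) requires some simple homotopy theory, and comes last.

These questions go back to the relation between bundles and connections. A submersion with a complete connection is a fibre bundle, by an argument of Ehresmann. The converse was stated several times before del Hoyo gave a complete proof \cite{dH}. Blumenthal and Hebda \cite{BH} extended the notion of connection to foliations, and showed that a connection forces the leaves to have a common universal cover.

Thurston introduced slitherings in \cite{Th} as a generalisation of fibre bundles in which only a covering space is required to fibre. A slithering has a connection upstairs, and the problem is to find one which is invariant under the deck group. On 3-manifolds such connections, called regulating flows, were constructed by Thurston and, for $\R$-covered foliations, by Calegari \cite{Ca} and Fenley \cite{Fe1,Fe2}. These constructions depend on the geometry of surfaces.

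In high dimensions, Farrell \cite{Fa} and Siebenmann \cite{Si} found the obstruction to fibring a manifold over the circle, and Farrell and Hsiang \cite{FH} used the Nil part of a Whitehead group to produce $h$-cobordant manifolds which are not homeomorphic. We shall see that this part of the obstruction does not prevent slithering.

We leave open the case of dimension four in (i), and of dimensions four to six in (ii).

\section{Slitherings and connections}

Manifolds, foliations, line fields and bundles will be smooth, and foliations will have codimension one. Throughout, $M$ is a closed connected $n$-manifold, with fundamental group $\pi$ and universal cover $\wt M$.

A {\em developing map} is a surjective submersion $s:\wt M\to\R$, together with an action of $\pi$ on $\R$ for which $s$ is equivariant. The components of its fibres project to the leaves of a foliation $\cF(s)$ of $M$. We call $s$ {\em periodic} if the action commutes with $y\mapsto y+1$. In that case $\cF(s)$ is cooriented, and a tangent vector to $M$ is {\em positive} if $ds>0$ on its lifts. Moreover, for each integer $m$, the relation
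\begin{equation}\label{gain}
s(x')>s(x)+m
\end{equation}
between points of $\wt M$ is preserved by $\pi$. This allows us to apply the compactness of $M$ to such inequalities.

A {\em slithering} of $M$ around $B$ is a fibre bundle $M'\to B$, where $M'$ is a regular cover of $M$ whose deck transformations are bundle automorphisms \cite[Definition 1.1]{Th}. We may always pass to $\wt M$. Thus a slithering around $\R$ is a developing map which is a bundle. A slithering around $S^1=\R/\Z$ lifts to one around $\R$. The lift is periodic when the deck group preserves the orientation of $S^1$, and we then call the slithering {\em cooriented}.

A foliation is {\em uniform} if no closed transversal is null-homotopic, and any two leaves of the lifted foliation of $\wt M$ are at finite Hausdorff distance. A transverse line field is an {\em Ehresmann connection}, or simply a {\em connection}, if each of its integral arcs can be transported along the whole of any leafwise path which starts at the initial point of the arc \cite{BH}. Thurston says that such a line field {\em regulates} the foliation. We need the following description from \cite[\S2]{Th}.

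\begin{prop}\label{product}
A transverse line field is a connection if and only if there is a diffeomorphism $\wt M\cong L\times\R$ which takes the lifted leaves to the sets $L\times\{y\}$ and the lifted integral curves to the sets $\{x\}\times\R$.
\end{prop}

So a foliation with a connection comes from a slithering around $\R$. In the other direction, let $s$ be a periodic developing map and $X$ a positive vector field. If $s$ maps every lifted orbit of $X$ onto $\R$, then the flow of $X$ gives a product structure as above, and we say that $X$ {\em regulates} $s$.

\begin{prop}\label{fibres}
Let $s:\wt M\to\R$ be a slithering. Then:
\begin{enumerate}[(a)]
\item no subgroup of finite index in $\pi$ fixes a point of $\R$;
\item if a properly embedded submanifold $\Sigma$ of $\wt M$ meets some closed submanifold of complementary dimension transversely in exactly one point, then $s(\Sigma)=\R$.
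\end{enumerate}
\end{prop}
\begin{proof}
Every fibre $F$ is a deformation retract of $\wt M$. If a subgroup $\pi'$ of finite index preserves $F$, then $F/\pi'\to\wt M/\pi'$ is a homotopy equivalence from an $(n-1)$-manifold to a closed $n$-manifold. This contradicts $H_n(\wt M/\pi';\Z/2)\neq0$, and proves (a). If $\Sigma$ misses $F$, then the closed submanifold in (b) can be deformed off $\Sigma$, although its mod 2 intersection number with $\Sigma$ is 1.
\end{proof}

\section{From connections to fibrations over the circle}

An increasing homeomorphism $g$ of $\R$ which commutes with $y\mapsto y+1$ has a {\em translation number} $u(g)=\lim g^j(0)/j$. It satisfies
\begin{equation}\label{transl}
|g(y)-y-u(g)|\leq1\qquad(y\in\R),
\end{equation}
and $u$ is a homomorphism on any amenable group of such homeomorphisms; see \cite{Gh}. So if $\pi$ is amenable, a periodic developing map determines a class $u\in H^1(M;\R)$. The next proof is an averaging argument in the manner of Schwartzman \cite{Sc}.

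\begin{prop}\label{form}
Suppose that $\pi$ is amenable and that $X$ regulates a periodic developing map $s$. Then $u$ is represented by a closed form $\omega$ with $\omega(X)>0$. Hence every rational class near $u$ is a multiple of the class of a fibre bundle $M\to S^1$.
\end{prop}
\begin{proof}
Let $\omega_0$ be a closed form in the class $u$, and let $f$ be a primitive of its lift, so that $f(gx)=f(x)+u(g)$. By \eqref{transl} and compactness, $|s-f|\leq C$ for some $C$. Choose an integer $m>2C$, and let $\xi_t$ be the flow of $X$. The open sets
$$\{x\in\wt M\mid s(\wt\xi_T(x))>s(x)+m\}$$
are $\pi$-invariant, increase with $T$, and cover $\wt M$. So one of them is all of $\wt M$, and for that $T$ we have $f\circ\wt\xi_T>f$. The form $\omega=T^{-1}\int_0^T\xi_t^*\omega_0\,dt$ is closed and lies in the class $u$, and $\omega(X)$ lifts to $(f\circ\wt\xi_T-f)/T>0$.

Every class near $u$ is also represented by a closed form which is positive on $X$. If the class is rational, a multiple of this form integrates to a submersion $M\to S^1$, as in \cite{Ti}.
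\end{proof}

\begin{cor}\label{abelian}
If $\pi$ is abelian and some foliation of $M$ has a connection, then $M$ fibres over $S^1$.
\end{cor}
\begin{proof}
Proposition \ref{product} gives a slithering $s$ around $\R$, and by Proposition \ref{fibres} the group $\pi$ has no common fixed point. An element reversing the orientation of $\R$ would have a unique fixed point, which would be fixed by all of $\pi$. So $\pi$ preserves the orientation, and the connection is spanned by a vector field $X$ along which $s$ increases.

Let $g_1,\ldots,g_l$ generate $\pi$. Suppose that $y$ is fixed by $g_1,\ldots,g_{i-1}$ and that $g_i$ has a fixed point. Then $g_i^j(y)$ converges as $j\to\infty$ or as $j\to-\infty$, and the limit is fixed by $g_1,\ldots,g_i$. It follows that some generator has no fixed point. After a change of coordinate on $\R$ it is translation by $\pm1$. Then $s$ is periodic and is regulated by $X$, and Proposition \ref{form} applies.
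\end{proof}

\section{Must a manifold with a uniform foliation slither?}

Thurston observes that a leafwise connected sum along a closed transversal can destroy a given slithering. The resulting manifold may well slither in some other way. To prevent this we choose a transversal whose homotopy class is a central commutator.

\begin{thm}\label{uniform}
For each $n\geq5$ there is a closed $n$-manifold which has a cooriented uniform foliation and which slithers neither around $S^1$ nor around $\R$.
\end{thm}
\begin{proof}
Let $\Gamma$ be the Heisenberg group, acting on $\R^3$ with generators
$$a(x,y,z)=(x+1,y,z),\quad b(x,y,z)=(x,y+1,z+x),\quad c(x,y,z)=(x,y,z+1).$$
Then $c$ is central and $ba=cab$. The closed orientable manifold $M_0=(\R^3/\Gamma)\times S^{n-3}$ has fundamental group $\Gamma$.

Choose a function $\beta$ on $[0,1]$ which vanishes near the end points and has $\beta(1/2)\neq0$. The form $dy-\beta(y)\,dz$ on the slab $0\leq y\leq1$ is integrable, is invariant under $a$ and $c$, and equals $dy$ near the boundary. Its translates by powers of $b$ define a $\Gamma$-invariant foliation of $\R^3$. Each leaf lies in a slab $j\leq y\leq j+1$ and meets every line parallel to the $y$-axis exactly once. Multiplying by $S^{n-3}$ gives a cooriented foliation $\cF_0$ of $M_0$.

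The lifted leaves of $\cF_0$ are the fibres of a submersion $s_0:\wt M_0\to\R$, which records where a leaf meets the $y$-axis. Any two of them are joined by flowing for a bounded time along the $\Gamma$-invariant field $\partial/\partial y$. So they are at finite Hausdorff distance.

The line $x=0$, $y=1/2$, times a point of the sphere, covers an embedded closed transversal representing $c$. This has a thin tubular neighbourhood $S^1\times D^{n-1}$ in which the leaves are the discs $\{\theta\}\times D^{n-1}$. Let $Q$ be obtained from $S^2\times S^{n-3}$ by removing an open disc disjoint from $S^2\times\{q\}$ and $\{p\}\times S^{n-3}$. Replace the tube by $S^1\times Q$, foliated by the sets $\{\theta\}\times Q$, and call the result $(M,\cF)$.

Collapsing $Q$ onto $D^{n-1}$ gives a surjection $\kappa:M\to M_0$. Since $Q$ and its boundary are simply connected, van Kampen's theorem shows that $\kappa$ is an isomorphism on fundamental groups. Its lift $\wt\kappa$ is therefore a quasi-isometry. The lifted leaves of $\cF$ are the inverse images under $\wt\kappa$ of those of $\cF_0$, and so any two are at finite Hausdorff distance. They are also the fibres of the submersion $s_0\wt\kappa$, which is strictly monotone on transversals. Hence $\wt M$ contains no closed transversal, and $\cF$ is uniform.

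Now suppose that $s:\wt M\to\R$ is any slithering. A component of the inverse image of $S^1\times Q$ is a copy of $\R\times Q$, on which $c$ acts by translation. It contains the properly embedded submanifold
$$\Sigma=\R\times\{p\}\times S^{n-3},$$
which meets the sphere $\{0\}\times S^2\times\{q\}$ transversely in one point. By Proposition \ref{fibres}(b), $s(\Sigma)=\R$. But $\Sigma$ is the union of the translates of a compact set by the powers of $c$. So there is a compact interval $J$ whose translates $c^j(J)$ cover $\R$.

The fixed set of $c$ on $\R$ is thus contained in $J$, and it is $\Gamma$-invariant because $c$ is central. If it were non-empty, its largest point would be fixed by the subgroup of $\Gamma$ which preserves orientation, contrary to Proposition \ref{fibres}(a). So $c$ has no fixed point, and we may take it to be translation by $\pm1$. Since $a$ and $b$ commute with $c$, each moves points by at most some constant $C$. The relation
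$$b^ja^j=c^{j^2}a^jb^j$$
now gives $j^2\leq4Cj$ for all $j\geq1$, which is absurd. So $M$ does not slither around $\R$, and hence it does not slither around $S^1$.
\end{proof}

\section{The stable connection of an arbitrary slithering}

The homotopy lifting property lets us move all points of $M$ forward across the leaves by a homotopy, but it does not supply a flow. We now convert the homotopy into a flow on a larger manifold. A sphere is used to record the point from which a track started, and a circle is used to keep time. We write $\cF\times N$ for the pullback of $\cF$ to $M\times N$.

\begin{thm}\label{stable}
Let $s:\wt M\to\R$ be a periodic developing map with foliation $\cF$, and let $k\geq2$ be such that $M$ embeds in $S^k$; for example, $k=2n$. The following are equivalent:
\begin{enumerate}[(a)]
\item $s$ is a Serre fibration;
\item $\cF\times S^k\times S^1$ has a connection;
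\item $\cF\times N$ has a connection for some closed connected manifold $N$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (b) implies (c). Assume (c). By Proposition \ref{product}, $\wt M\times\wt N$ is a trivial bundle over its leaf space, which is a line. The composite $\wt M\times\wt N\to\wt M\to\R$ induces a surjective local diffeomorphism from this line to $\R$, and hence a diffeomorphism. So the composite is a trivial bundle. As $s$ is a retract of it over $\R$, (a) follows.

We now assume (a) and prove (b) in four steps. Fix a positive vector field $Y$ on $M$, and write $I=[0,1]$.

\medskip\noindent{\em Step 1: two homotopies.} We claim that there are smooth homotopies $\phi^\pm:M\times I\to M$, starting at the identity, such that $\pm\,\partial\phi^\pm_t/\partial t$ is positive and
\begin{equation}\label{two}
s\circ\wt\phi^\pm_1=s\pm2 .
\end{equation}
Here and below a homotopy is lifted starting from the identity. It is enough to treat $\phi=\phi^+$.

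The sections of the bundle $E=(\wt M\times\R)/\pi\to M$ are the equivariant maps $\wt M\to\R$. By periodicity, both $s$ and $s+2$ are sections. Choose a Riemannian metric on $E$, and move from $s$ to $s+2$ at constant speed along each fibre. This gives a smooth family of sections $\sigma_t$, $t\in I$, with $\partial\sigma_t/\partial t>0$. The map
$$(\wt M\times\wt M)/\pi\longrightarrow E$$
induced by $1\times s$ has the form $1\times s:U\times\wt M\to U\times\R$ over each evenly covered open set $U$ of $M$. It is therefore a Serre fibration. The diagonal is a lift of $\sigma_0$, and so the whole homotopy $\sigma_t$ lifts. We obtain a continuous equivariant homotopy $\wt\phi_t$ of $\wt M$, starting at the identity, with $s\circ\wt\phi_t=\sigma_t$.

Approximate the induced homotopy of $M$ by a smooth one starting at the identity. If the approximation is close enough, each point of its lift can be moved along the lifted flow of $Y$ for a unique small time so as to restore the equation $s\circ\wt\phi_t=\sigma_t$. This time is $\pi$-invariant, vanishes for $t=0$, and is smooth by the implicit function theorem. The corrected homotopy is as claimed.

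\medskip\noindent{\em Step 2: two isotopies.} Put $V=M\times S^k$, and write $s$ also for the induced function on $\wt V=\wt M\times S^k$. A tangent vector to $V$ is called positive if its component in $M$ is positive. Choose an embedding $\iota:M\to S^k$, and let
$$G_\pm=\{(x,\pm\iota(x))\mid x\in M\}\subset V.$$
The map $(x,t)\mapsto(\phi^+_t(x),\iota(x),t)$ embeds $M\times I$ in $V\times I$, and the paths $t\mapsto(\phi^+_t(x),\iota(x))$ have positive velocity. Since positivity is an open convex condition, these velocities extend to a positive time-dependent vector field on $V$. Let $\Phi_+$ be its time-one map. By \eqref{two}, $\wt\Phi_+$ raises $s$ by 2 at points over $G_+$. By the invariance of \eqref{gain}, there is an open neighbourhood $U_+$ of $G_+$ in $V$ such that
\begin{equation}\label{plus}
s(\wt\Phi_+(w))>s(w)+1\quad\text{whenever $w$ lies over $U_+$.}
\end{equation}
In the same way, the paths $t\mapsto(\phi^-_{1-t}(x),-\iota(x))$, which end on $G_-$, are orbits of a positive time-dependent vector field. If $\Phi_-$ is its time-one map, there is an open neighbourhood $U_-$ of $G_-$ such that
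\begin{equation}\label{minus}
s(\wt\Phi_-(w))>s(w)+1\quad\text{whenever $\wt\Phi_-(w)$ lies over $U_-$.}
\end{equation}

\medskip\noindent{\em Step 3: the stretch.} Consider the vector field on $V$ whose value at $(x,v)$ is
$$\bigl(0,\ \iota(x)-\langle\iota(x),v\rangle v\bigr).$$
Its flow preserves each sphere $\{x\}\times S^k$, and on it carries every point other than $-\iota(x)$ towards $\iota(x)$. For large $T$, its time-$T$ map $\Psi$ therefore sends the compact set $V\setminus U_-$ into $U_+$. Put
$$\Phi=\Phi_+\circ\Psi\circ\Phi_- .$$
None of the three lifted factors lowers $s$. If $\wt\Phi_-(w)$ lies over $U_-$, then the first to be applied raises $s$ by more than 1, by \eqref{minus}. Otherwise $\wt\Psi\wt\Phi_-(w)$ lies over $U_+$, and the last one does so, by \eqref{plus}. Hence
\begin{equation}\label{all}
s\circ\wt\Phi>s+1\quad\text{on all of $\wt V$.}
\end{equation}

\medskip\noindent{\em Step 4: the flow.} Reparametrise the three isotopies so that they are stationary near their end points, and run them one after another. We get a vector field $Z_\theta$ on $V$, depending smoothly on $\theta\in\R/\Z$, which has time-one map $\Phi$ and satisfies $ds(Z_\theta)\geq0$. For $\varepsilon>0$ the vector field
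$$X=\partial/\partial\theta+Z_\theta+\varepsilon Y$$
on $V\times S^1$ is positive. If $\varepsilon$ is small, its return map to $\theta=0$ still satisfies \eqref{all}, by the invariance of \eqref{gain} and the compactness of $V$. Along each lifted orbit, $s$ then rises by more than 1 between successive passages through $\theta=0$. So $s$ maps every lifted orbit onto $\R$, and $X$ spans a connection.
\end{proof}

A cooriented slithering around $S^1$ satisfies (a), which gives the dotted arrow of \eqref{diagram}. The next consequence shows where to look for a manifold with $(S)$ and not $(C)$.

\begin{cor}\label{amenable}
Suppose that $\pi$ is amenable and that $M$ has a cooriented slithering around $S^1$. Then $M$ has a finitely dominated infinite cyclic cover. If also $n\geq6$ and $\Wh(\pi)=0$, then $M$ fibres over $S^1$.
\end{cor}
\begin{proof}
Apply Proposition \ref{form} to the vector field $X$ just constructed on $M\times S^k\times S^1$. The class $u$ is pulled back from $M$, so we can choose the nearby rational class to be pulled back from $M$ as well. We obtain a connected infinite cyclic cover $\widehat M$ of $M$ such that $\widehat M\times S^k\times S^1$ is the product of a closed manifold with $\R$. Thus $\widehat M$ is finitely dominated.

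For $n\geq6$, a closed manifold with such a cover fibres over $S^1$ provided that a certain element of $\Wh(\pi)$ vanishes; this is the fibring theorem of Farrell and Siebenmann \cite{Fa,Si}.
\end{proof}

\section{An obstruction in the Nil group}

We write $C_4$ for the cyclic group of order 4.

\begin{thm}\label{nil}
For each $n\geq7$ there is a closed $n$-manifold $M$ with fundamental group $C_4\times\Z^2$ which has a cooriented slithering around $S^1$ and does not fibre over $S^1$. No foliation of $M$ admits an Ehresmann connection.
\end{thm}

The proof uses the following facts about Whitehead torsion $\tau$; see \cite{Mi,Co}.
\begin{itemize}
\item Let $N$ be a closed connected orientable manifold of dimension $d\geq5$. Every element of $\Wh(\pi_1N)$ is the torsion $\tau(W,N)$ of an $h$-cobordism $W$ on $N$, and $W$ is a product if and only if its torsion is zero. The torsion relative to the other end is $(-1)^d\,\overline{\tau(W,N)}$, where the bar denotes conjugate transposition.
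\item Suppose that a map $h:A\cup B\to A'\cup B'$ of finite complexes restricts to homotopy equivalences $A\to A'$, $B\to B'$ and $A\cap B\to A'\cap B'$. Then $h$ is a homotopy equivalence, and the {\em sum formula} $\tau(h)=\tau(h|A)+\tau(h|B)-\tau(h|A\cap B)$ holds in the Whitehead group of $A'\cup B'$.
\item The groups $\Wh(C_4)$ and $\wt K_0(\Z C_4)$ are zero. The Bass--Heller--Swan formula \cite[Chapter XII]{Ba} therefore gives
\begin{equation}\label{BHS}
\Wh(C_4\times\Z)\cong NK_1(\Z C_4)\oplus NK_1(\Z C_4).
\end{equation}
If $t$ generates $\Z$, the two summands consist of the classes of the matrices $1-tA$ and $1-t^{-1}A$ respectively, where $A$ is nilpotent over $\Z C_4$. They are interchanged by the bar.
\item The group $NK_1(\Z C_4)$ is a non-zero vector space over $\Z/2$, by the computation of Weibel \cite{We}.
\end{itemize}

Let $K$ be the product of a 3-dimensional lens space with fundamental group $C_4$ and the sphere $S^{n-5}$. Thus $\pi_1K=C_4$ and $\dim K=n-2\geq5$. We write $T^d$ for the $d$-torus. The first proposition is the easy half of the fibring theorem.

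\begin{prop}\label{simple}
If a closed manifold $P$ fibres over $S^1$, then every homotopy equivalence $h:P\to K\times T^d$ has torsion zero.
\end{prop}
\begin{proof}
We may suppose that the bundle $p:P\to S^1$ has connected fibres, so that its class in $H^1(P;\Z)$ is primitive. Since $H^1(K;\Z)=0$, there is a linear projection $p':K\times T^d\to S^1$ with $p'h\simeq p$. After a homotopy of $h$ we have $p'h=p$, and then $h$ is a homotopy equivalence on fibres by the five lemma.

Divide $S^1$ into two arcs. Both bundles are products over each arc. So the restrictions of $h$ over the two arcs and over their two end points all have the same torsion $w$ in $\Wh(C_4\times\Z^d)$. The sum formula gives $\tau(h)=2w-2w=0$.
\end{proof}

Put $L=K\times\R$, let $r:L\to\R$ be the projection, and let $S_c$ be the translation $(k,r)\mapsto(k,r+c)$.

\begin{prop}\label{band}
There are a closed manifold $N$, a homotopy equivalence $h_N:N\to K\times S^1$ with $\tau(h_N)\neq0$, and an infinite cyclic covering $L\to N$ whose deck group has a generator $g_1$ with $g_1^m=S_m$ for some $m\geq1$.
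\end{prop}
\begin{proof}
Choose a nilpotent matrix $A$ for which the class $z$ of $1-tA$ is non-zero. Take an $h$-cobordism on $K\times S^1$ with torsion $z$. Let $N$ be its other end, and $h_N$ the restriction to $N$ of a deformation retraction onto $K\times S^1$. Then $\tau(h_N)=\pm\bar z-z$. This is non-zero, since $z$ and $\bar z$ lie in different summands of \eqref{BHS}.

Choose $m$ with $A^m=0$, and pull the $h$-cobordism back to the $m$-fold cover $K\times\R/m\Z$ of $K\times S^1$. The new torsion is the class of $1-tA$ written over $\Z C_4[t^{\pm m}]$ in the basis $1,t,\ldots,t^{m-1}$. This matrix has identity blocks on the diagonal, blocks $-A$ just below it, and $-t^mA$ in the upper right corner. Elementary operations reduce it to the sum of an identity matrix and $1-t^mA^m=1$. So the pulled back $h$-cobordism is a product.

The corresponding $m$-fold cyclic cover of $N$ is thus diffeomorphic to $K\times\R/m\Z$, compatibly with the homomorphisms of the fundamental groups to $\Z$. Passing to infinite cyclic covers gives the result.
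\end{proof}

Since $g_1$ commutes with $S_m$ and $g_1^m=S_m$, the functions $r\circ g_1^j-r-j$ are bounded, uniformly in $j$. In particular $g_1$ preserves the two ends of $L$.

We next deform $g_1$ to a translation whose quotient fibres over the circle. This replacement of $N$ by a mapping torus is a case of Siebenmann's relaxation \cite{Si}. What matters for us is that it can be made by an isotopy.

\begin{prop}\label{isotopy}
There are a diffeomorphism $\psi$ of $K$ and a smooth isotopy $g_\lambda$ of $L$, $\lambda\in I$, from
$$g_0(k,r)=(\psi(k),r+1)$$
to $g_1$, such that the functions $r\circ g_\lambda-r$ are uniformly bounded.
\end{prop}
\begin{proof}
Choose $a<0$ so that $r>a+1$ on $g_1(K\times[0,\infty))$. Let $R$ be the compact region between $K\times\{a+1\}$ and $g_1(K\times\{0\})$. The manifold $L$ is obtained from $R$ by attaching two half-open collars, and each boundary component of $R$ is a deformation retract of $L$. So $R$ is an $h$-cobordism. It has dimension at least 6, and $\Wh(C_4)=0$, so it is a product.

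Using the product structure and the uniqueness of collars, we extend $g_1|K\times[0,\infty)$ to a diffeomorphism $f$ of $L$ which has the form $f(k,r)=(\psi(k),r+1)$ for $r\leq a$. This defines $\psi$ and $g_0$. Note that $r\circ f-r$ is bounded.

We now apply the Alexander trick at each end. The diffeomorphism $e=fg_0^{-1}$ is the identity for $r\leq a+1$. On any compact set, $S_c\,e\,S_{-c}$ is therefore the identity for all large $c$. Letting $c$ run from $0$ to $+\infty$ in finite time gives a smooth isotopy from $e$ to the identity, throughout which the displacement of $r$ has the same bound. Likewise $g_1^{-1}f$ is the identity for $r\geq0$, and conjugating it with $c$ running from $0$ to $-\infty$ gives such an isotopy to the identity. So $f$ is joined to both $g_0$ and $g_1$ by isotopies of the required kind. We reparametrise these and join them at $f$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{nil}}\ Let $\eta$ be the diffeomorphism
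$$\eta(y)=y+\tfrac1{10}\sin2\pi y$$
of $S^1=\R/\Z$. Its only fixed points are a source at $0$ and a sink at $1/2$. Choose a smooth even function $\lambda:S^1\to I$ which is 0 on a small open interval $J_0$ about $0$ and 1 on a small open interval $J_1$ about $1/2$. Define a diffeomorphism $D$ of $L\times S^1$ by
$$D(x,y)=(g_{\lambda(y)}(x),\eta(y)).$$

A forward orbit of $\eta$ consists of a run in $J_0$, then a number of steps outside $J_0\cup J_1$ which is bounded independently of the orbit, and then a run in $J_1$; any of these may be empty. During the two runs $D$ acts on $L$ by $g_0$ and by $g_1$ respectively, and each remaining step changes $r$ by a bounded amount. So there is a constant $C$ such that
$$|r(D^j(w))-r(w)-j|\leq C\qquad(w\in L\times S^1,\ j\in\Z).$$
The function $r$ is proper on $L\times S^1$. It follows that $D$ generates a properly discontinuous, and hence free, action of $\Z$, and that every orbit meets the compact set $|r|\leq C+1$. Thus
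$$M=(L\times S^1)/\langle D\rangle$$
is a closed $n$-manifold, and the projection $L\times S^1\to S^1$ is a cooriented slithering of $M$.

The fixed points of $\eta$ give two compact leaves. One is $N_0=L/\langle g_0\rangle$, which fibres over $S^1$ with fibre $K$. The other is $L/\langle g_1\rangle=N$. They bound
$$W=(L\times[0,1/2])/\langle D\rangle .$$
The inclusions of $N_0$ and $N$ in $W$ are homotopy equivalences, because their lifts to $L\times[0,1/2]$ are. The reflection $y\mapsto-y$ commutes with $D$, and so $M$ is the double of $W$.

Extend $h_N$ to a homotopy equivalence $\rho:W\to K\times S^1$. Choose a continuous function $\nu:W\to[0,1/2]$ which is 0 on $N_0$ and $1/2$ on $N$. Define
$$h:M\to K\times S^1\times S^1$$
to be $(\rho,\nu)$ on $W$ and $(\rho,-\nu)$ on its mirror image. By the sum formula $h$ is a homotopy equivalence, so that $\pi=C_4\times\Z^2$, and
$$\tau(h)=i_*\bigl(2\tau(\rho)-\tau(\rho|N_0)-\tau(h_N)\bigr),$$
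where $i$ is the inclusion of $K\times S^1$ in $K\times S^1\times S^1$.

The first term in the bracket vanishes because the group \eqref{BHS} has exponent 2. The second vanishes by Proposition \ref{simple}. The third is non-zero, and $i_*$ is injective since $i$ has a left inverse. Hence $\tau(h)\neq0$. By Proposition \ref{simple}, $M$ does not fibre over $S^1$. By Corollary \ref{abelian}, no foliation of $M$ has a connection. \hfill$\Box$

\section{Examples}

We end by comparing the foliations constructed above with those which have connections.

\begin{example}{\bf Compact leaves}\ 
The two compact leaves $N_0$ and $N$ of the slithering in Theorem \ref{nil} have diffeomorphic infinite cyclic covers, but they are not homeomorphic. Indeed, a homeomorphism has torsion zero \cite{Ch}. Composing one with $h_N$ would give a homotopy equivalence $N_0\to K\times S^1$ of non-zero torsion, against Proposition \ref{simple}. So $W$ is an $h$-cobordism of the type found by Farrell and Hsiang \cite{FH}, now carrying a foliation tangent to its boundary.

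After multiplication by $S^k\times S^1$, the flow of Theorem \ref{stable} crosses $W\times S^k\times S^1$. It gives a diffeomorphism from $N_0\times S^k\times S^1$ to $N\times S^k\times S^1$. \hfill$\Box$
\end{example}

\begin{example}{\bf Homotopy groupoids}\ 
Let $s:\wt M\to\R$ be a slithering. Its fibres are simply connected, and so are the universal covers of the leaves. The homotopy groupoid of $\cF(s)$, which consists of the leafwise homotopy classes of leafwise paths, is therefore the quotient
$$(\wt M\times_\R\wt M)/\pi\ \rightrightarrows\ M$$
of the kernel pair of $s$. The source map is locally a pullback of $s$, and hence is a fibre bundle.

Theorem \ref{nil} shows that this local triviality does not imply the existence of an Ehresmann connection, even on a closed manifold whose universal cover is a foliated product. In other words, the theorem that every fibre bundle has a complete connection \cite{dH} cannot be made equivariant for free, proper and cocompact actions on the total space. \hfill$\Box$
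\end{example}

\begin{example}{\bf A failure which is stable}\ 
Let $\cF$ be the uniform foliation of Theorem \ref{uniform}. Then $\cF\times N'$ has no connection for any closed connected manifold $N'$. For otherwise $s_0\wt\kappa$ would be a Serre fibration, by the first paragraph of the proof of Theorem \ref{stable}, which does not use periodicity. Each of its fibres would then carry the homology of $\wt M$, and so would meet $\Sigma$, as in Proposition \ref{fibres}(b). But $s_0\wt\kappa$ is bounded on $\Sigma$, since $\wt\kappa(\Sigma)$ lies in a slab.

The two arrows of \eqref{diagram} thus fail to be reversible for different reasons. For the second arrow the obstruction is homological, and no product removes it from the foliation. For the first it is a torsion, and a product with $S^k\times S^1$ always provides a connection in the cooriented case. \hfill$\Box$
\end{example}

\end{document}
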